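\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\holim}{holim}
\def\x{\times}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\RP{\mathbb{R}P}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}

\begin{document}

\title[Projected embeddings below the double dimension]{Projected embeddings and sphere-like compacta below the double dimension}
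\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(n)=n-2^{\lfloor\log_2n\rfloor}$. We prove that for every $j$ and all sufficiently large $n$, all inverse limits of $n$-spheres embed in $\R^{2n-j}$ if and only if $\delta(n)\ge j$. The same condition is necessary and sufficient for all stable maps $N\to M$ between closed stably parallelizable $n$-manifolds to lift to topological embeddings $N\to M\x\R^{n-j}$. The case $j=0$ is due to Akhmetiev and Melikhov.

The double point obstruction is computed by a Wu formula in truncated stable cohomotopy. The Appendix proves the version of Lin's theorem that is needed when $n$ is close to a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

We say that $f\colon N\to M$ is a topological (smooth) \emph{$k$-prem} if it is the composition of a topological (smooth) embedding $N\to M\x\R^k$ and the projection. Such a lift yields an equivariant map from the double point locus
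\[\Delta_f=\{(x,y)\in N\x N\mid x\ne y,\ f(x)=f(y)\},\]
with the involution $\iota(x,y)=(y,x)$, to $S^{k-1}$ with the antipodal involution. Melikhov \cite{M2} proved the converse for a wide class of generic maps in the metastable range.

Much of the interest in $k$-prems comes from the problem of embedding inverse limits of manifolds (see \cite{Mc}). Daverman \cite[Problem E16]{Da} asked whether every inverse limit of $n$-spheres, $n>1$, embeds in $\R^{2n}$. Akhmetiev \cite{A1}, \cite{A2} proved this for $n\ne 2,3,7$, and in fact for inverse limits of arbitrary closed stably parallelizable $n$-manifolds. The remaining cases for spheres are settled in \cite{M1}, where the case $n=2$ is credited to Yamamoto and Akhmetiev. The corresponding statement about lifts is \cite[Theorem 3]{M2}: stable maps between stably parallelizable $n$-manifolds, $n\ne1,2,3,7$, are $n$-prems.

In the double dimension the obstruction consists of characteristic numbers, and it is killed by Adams' theorem on the Hopf invariant. In dimension $2n-j$ it involves all the stable stems up to the $j$th. The purpose of this paper is to decide, for every $j$ and all large $n$, whether it vanishes. The answer depends only on the number
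\[\delta(n)=n-2^a,\qquad\text{where }2^a\le n<2^{a+1}.\]

\begin{maintheorem}\label{th1}
(a) For every $n\ge2$, some inverse limit of $n$-spheres does not embed in $\R^{2n-\delta(n)-1}$.

(b) For every $j\ge0$ there is an $n_0$ such that if $n\ge n_0$ and $\delta(n)\ge j$, then every inverse limit of closed stably parallelizable $n$-manifolds embeds in $\R^{2n-j}$.
\end{maintheorem}

Let $e(n)$ be the least $m$ such that all inverse limits of $n$-spheres embed in $\R^m$.

\begin{corollary}
(a) For every $j\ge 0$ and all sufficiently large $a$ we have $e(2^a+j)=2^{a+1}+j$.

(b) Along a sequence of dimensions, $2n-e(n)\to\infty$ if and only if $\delta(n)\to\infty$.
\end{corollary}

In particular, the bound $2n$ in Daverman's problem is optimal for all powers of $2$ and for only finitely many other $n$.

\begin{maintheorem}\label{th2}
For every $j\ge0$ and all sufficiently large $n$, the following are equivalent:
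\begin{enumerate}
\item $\delta(n)\ge j$;
\item every stable smooth map between closed stably parallelizable $n$-manifolds is a topological $(n-j)$-prem, and a smooth one if it is a fold map;
\item for every continuous map $S^n\to S^n$, its composition with the inclusion $S^n\subset\R^{2n-j}$ is uniformly approximable by embeddings;
\item every double cover of a compact stably parallelizable $n$-manifold admits an equivariant map to $S^{n-j-1}$.
\end{enumerate}
\end{maintheorem}

The positive parts of both theorems are reduced in \S\ref{reduction} to a statement about the stable homotopy of $K\wedge\RP^\infty$, where $K$ is an arbitrary space (the Main Lemma). It is proved in \S\ref{away} and \S\ref{near}. The negative parts are proved in \S\ref{examples}.

\begin{remark}
The closest predecessor of the Main Lemma is Akhmetiev's Compression (or Desuspension) Theorem, which belongs to his approach to the Kervaire invariant problem; see \cite{A3}, and \cite{Ra} for a proof by Ravenel. It concerns cobordism classes of skew-framed immersions in the dimensions $n=2^a-2$, possibly endowed with some classes in $H^1(-;\Z/2)$. For the present applications we need all large $n$ and all $K$, because the obstruction has to vanish on the double point manifold itself and not only up to cobordism.

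Our main tool is the Segal conjecture for smash squares \cite{LR}, \cite{NS}, which extends Lin's theorem \cite{Li}. The examples start from Mahowald's construction of the elements $\eta_a$ \cite{Ma}, and use Akhmetiev's discrete mapping cylinder \cite[Example 2.15]{MS}.
\end{remark}

\begin{remark}
The proof gives no estimate of $n_0$ in terms of $j$, and it does not determine $e(n)$ when $\delta(n)$ is comparable to $n$. It also says nothing about the open problem of whether all stable maps between orientable surfaces are $2$-prems (see \cite{M2}, \cite{FP}).
\end{remark}

Homotopy groups are stable, and cohomology is taken mod $2$ unless other coefficients are indicated. Manifolds are smooth.

\section{Proof of the positive parts modulo Main Lemma}\label{reduction}

\subsection{Main Lemma}
Given a line bundle $\lambda$ over $B$, let $B^{k\lambda}$ be the Thom spectrum of $k\lambda$. For $P=\RP^\infty$ and the tautological bundle we write $P_k=P^{k\lambda}$, $k\in\Z$. Thus $P_0=P_+$ and $P_1=P$. Unnamed maps $B^{k\lambda}\to B^{l\lambda}$, $k\le l$, are those induced by the zero section. We will often use that $2^a\lambda$ is trivial over a given $\RP^r$ for all large $a$.

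\begin{lemma}[Main Lemma]\label{main}
For every $j\ge0$ there is an $n_0$ such that if $n\ge n_0$ and $\delta(n)\ge j$, then $\pi_n(K\wedge P)\to\pi_n(K\wedge P_{n-j})$ is zero for every pointed CW complex $K$.
\end{lemma}

In the rest of this section $j$ is fixed, $n$ is sufficiently large, $\delta(n)\ge j$ and $k=n-j$. Thus $2^a\le k\le n<2^{a+1}$.

\begin{lemma}\label{twisted}
For every line bundle $\lambda$ over a CW complex $B$, the map $\pi_n(B^\lambda)\to\pi_n(B^{k\lambda})$ is zero.
\end{lemma}

\begin{proof}
Fix a power of two $Q$ such that $Q\lambda$ is trivial over $\RP^{j+2}$. Write $k=q+i$, where $Q$ divides $i$ and $0\le q<Q$. Since $Q$ divides $2^a$, we have $i\ge2^a$, and also $n-i<j+Q$. Hence by the Main Lemma $\pi_n(K\wedge P)\to\pi_n(K\wedge P_i)$ is zero for $K=B^{q\lambda}$.

A classifying map of $\lambda$ yields Thom diagonals $B^{(q+l)\lambda}\to K\wedge P_l$, compatible for different $l$. Our map factors through $B^{(q+1)\lambda}$. So it suffices to show that the Thom diagonal $B^{k\lambda}\to K\wedge P_i$ is injective on $\pi_n$.

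Neither group changes if we replace $B$ by its $(j+1)$-skeleton and $P$ by $\RP^{j+2}$. Now a trivialization of $i\lambda$ yields a map $(\RP^{j+2})^{i\lambda}\to S^i$, and the resulting composition $B^{k\lambda}\to K\wedge S^i$ is an equivalence.
\end{proof}

\subsection{Equivariant maps}
An equivariant map of a double cover to $S^{r-1}$ amounts to a nowhere zero section of $r\lambda$, where $\lambda$ is the associated line bundle.

\begin{proposition}\label{sections}
(a) If $W$ is a closed $(n-1)$-manifold and $TW\oplus\lambda$ is stably trivial, then $(k-1)\lambda$ has a nowhere zero section.

(b) If $\lambda$ is any line bundle over a compact stably parallelizable $n$-manifold $V$, then $k\lambda$ has a nowhere zero section.
\end{proposition}

\begin{proof}
(a) By Atiyah duality, the stable cohomotopy Euler class of $(k-1)\lambda$ is the image of the fundamental class under $\pi_n(W^\lambda)\to\pi_n(W^{k\lambda})$. So it vanishes by Lemma \ref{twisted}. For a bundle of rank $r$ over a complex of dimension $<2(r-1)$, this class is the complete obstruction to the existence of a nowhere zero section \cite[\S2]{Cr}.

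(b) By doubling we may assume that $V$ is closed. The zero set $W$ of a generic section of $\lambda$ satisfies the hypothesis of (a). Extend a nowhere zero section of $(k-1)\lambda$ from $W$ to $V$ arbitrarily, and take the sum of the two sections.
\end{proof}

Part (b) is the implication (1)$\Rightarrow$(4) of Theorem \ref{th2}.

\subsection{Lifts}
We use the following form of the main result of \cite{M2}.

\begin{theorem}[Melikhov]\label{melikhov}
Let $f\colon N^n\to M^m$, where $N$ is closed, $m\ge n$ and $2(m+r)\ge3(n+1)$. Suppose that there is an equivariant map $\Delta_f\to S^{r-1}$.

(a) If $f$ is a stable smooth fold map (for instance, a stable immersion), then it is a smooth $r$-prem.

(b) If $m=n$ and $f$ is a finite-to-one PL map between PL manifolds, then it is a PL $r$-prem.
\end{theorem}

Part (a) is \cite[Theorem 1(b) and Corollary 1.2]{M2}. Part (b) is \cite[Theorem 1(a) and Remark 3.7]{M2}; the dimension conditions of that remark hold automatically when $m=n$.

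Let $f\colon N^n\to M^m$ be a self-transverse map between stably parallelizable manifolds, and let $\lambda$ be associated with the cover $\Delta_f\to\Delta_f/\iota$. There is an exact sequence
\[0\to T_{(x,y)}\Delta_f\to T_xN\oplus T_yN\to T_{f(x)}M\to0,\]
in which $\iota$ exchanges the two summands and acts by $-1$ on the last term. Over $\Delta_f/\iota$ the last two terms are stably isomorphic to $n\lambda$ and $m\lambda$. Therefore (cf.\ \cite[\S6]{M2})
\begin{equation}\label{tangent}
T(\Delta_f/\iota)\oplus(m-n)\lambda\ \text{ is stably trivial.}
\end{equation}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{th2}]
Since $f$ is stable, $\Delta_f/\iota$ is the interior of a compact $n$-manifold \cite[Appendix C]{M2}. By \eqref{tangent} and Proposition \ref{sections}(b) there is an equivariant map $\Delta_f\to S^{k-1}$. If $f$ is a fold map, we apply Theorem \ref{melikhov}(a). In general $f$ is finite-to-one and topologically equivalent to a PL map \cite[Appendix A]{M2}, and we apply Theorem \ref{melikhov}(b).
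\end{proof}

\subsection{Inverse limits}
To iterate the construction we need embeddings with trivial normal bundle. This is the reason for part (a) of Proposition \ref{sections}.

\begin{lemma}\label{realize}
Let $f\colon N\to M$ be a continuous map between stably parallelizable $n$-manifolds, where $N$ is closed. Then $f\x0\colon N\to M\x\R^k$ is uniformly approximable by smooth embeddings with trivial normal bundle.
\end{lemma}

\begin{proof}
The bundles $TN\oplus\R$ and $f^*TM\oplus\R$ are trivial \cite[Lemma 3.5]{KM}. So by Hirsch's theorem (see \cite{EM}) $f\x0\colon N\to M\x\R$ can be approximated by an immersion $f'$ with trivial normal bundle. We may take $f'$ to be stable. Then $\Delta_{f'}/\iota$ is a closed $(n-1)$-manifold. By \eqref{tangent}, Proposition \ref{sections}(a) and Theorem \ref{melikhov}(a), there is a $g\colon N\to\R^{k-1}$ such that $f'\x g$ is a smooth embedding.

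For small $\varepsilon>0$ the embedding $f'\x\varepsilon g$ is close to $f\x0$. It is regularly homotopic to $f'\x0$, so its normal bundle is trivial.
\end{proof}

In particular, (1) implies (3) in Theorem \ref{th2}.

\begin{proof}[Proof of Theorem \ref{th1}(b)]
Let $X$ be the inverse limit of $f_i\colon N_{i+1}\to N_i$, with projections $p_i\colon X\to N_i$. Lemma \ref{realize}, applied to a constant map $N_1\to\R^n$, yields an embedding $e_1\colon N_1\to\R^{n+k}$ with trivial normal bundle. Given such an embedding $e_i$ of $N_i$, the lemma yields such an embedding $e_{i+1}$ of $N_{i+1}$ as close to $e_if_i$ as we please.

Let $C_i\subset X\x X$ be the compact set of pairs $(x,y)$ such that the distance between $p_l(x)$ and $p_l(y)$ is at least $1/i$ for some $l\le i$. There is an $\eta_i\in(0,1)$ such that $|e_ip_i(x)-e_ip_i(y)|\ge\eta_i$ on $C_i$. Choose $e_{i+1}$ within $2^{-i-2}\min(\eta_1,\dots,\eta_i)$ of $e_if_i$. Then the maps $e_ip_i$ converge uniformly to a map that is within $\eta_i/4$ of each $e_ip_i$. It separates every pair in every $C_i$, so it is an embedding.
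\end{proof}

\section{Proof of Main Lemma: Away from powers of 2}\label{away}

The group $\pi_n(K\wedge P)$ is $2$-primary torsion. So in this section, in \S\ref{near} and in the Appendix we localize all spectra at $2$.

\begin{proposition}\label{key}
For every $j\ge 0$ there is an $A$ such that for all $n\ge A$ and all $K$, the image of $\pi_n(K\wedge P)\to\pi_n(K\wedge P_{n-j})$

(a) is annihilated by $2$;

(b) is zero, unless $n$ is within $A$ of a power of $2$.
\end{proposition}

\subsection{Sketch}
Let $u$ be the generator of $H^1(P)$. Steenrod operations of positive degree vanish on spherical classes. Together with instability, this shows that a class $yu^k$, where $y$ has small degree, vanishes on spherical classes as soon as $k$ has a zero binary digit in a high position.

We repeat this argument in a cohomology theory with finitely many homotopy groups, which detects the given element of $\pi_n(K\wedge P_{n-j})$. The Steenrod squares are replaced by the quadratic power operation, and the Segal conjecture guarantees that no information is lost. The binomial coefficient that arises is now an integer rather than a residue mod $2$, and this gives (a).

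\subsection{Power operations}
Let $G=\Z/2$, let $\sigma$ be its sign representation and $\rho=1+\sigma$. For a spectrum $F$ with $G$-action, a space $B$ and a virtual representation $\alpha$, let
\[F_G^\alpha(B)=\pi_0\map(B_+,S^\alpha\wedge F)^{hG}.\]
Let $\chi\colon S^0\to S^\sigma$ be the inclusion. The homotopy groups of the Tate spectrum $F^{tG}$ are the integer-graded part of the localization of $F_G^\star(pt)$ at $\chi$.

Fix a connective spectrum $J$ such that $\bigoplus_i\pi_iJ$ is a finite $2$-group. The Tate diagonal $J\to(J\wedge J)^{tG}$ sends $x\in\pi_dJ$ to $\chi^d(x\wedge x)$. It is an equivalence by the Segal conjecture for smash squares (\cite{LR}, \cite[Theorem III.1.7]{NS}).

Moreover, $(J\wedge J)^{tG}$ is the homotopy limit of the spectra $\big(\tau_{\le C}(J\wedge J)\big)^{tG}$ \cite[Lemma I.2.6]{NS}, whose homotopy groups are finite. So we may fix a $C$ such that $\pi_iJ=0$ for $i>C$ and, writing $F=\tau_{\le C}(J\wedge J)$,
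\begin{equation}\label{segal}
\text{the induced homomorphism }\Theta\colon\pi_*J\to\pi_*F^{tG}\text{ is injective.}
\end{equation}

Let $E=\tau_{\le C}S^0$. The functor $\tau_{\le C}$ is a symmetric monoidal localization of connective spectra. Hence $E$ is a commutative ring spectrum, $J$ and $F$ are $E$-modules, and $\tau_{\le C}(E\wedge E)=E$ with the trivial action. Composing the diagonal of $B$, the smash square of a class and the truncation, we get natural operations
\[\cP\colon J^q(B)\to F_G^{q\rho}(B),\qquad \cP\colon E^q(B)\to E_G^{q\rho}(B),\]
which satisfy $\cP(yz)=\cP(y)\cP(z)$. Evaluation on $\xi\in\pi_n(B_+)$ will be denoted by $\langle-,\xi\rangle$.

\begin{lemma}[Wu formula]\label{wu}
For $z\in J^q(B)$ and $\xi\in\pi_n(B_+)$ we have $\langle\cP(z),\xi\rangle=\chi^q\,\Theta\langle z,\xi\rangle$ after inverting $\chi$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is represented by a map of spaces $S^{n+l}\to S^l\wedge B_+$. This map commutes with the diagonals, and the diagonal $S^i\to S^{i\rho}$ is a suspension of $\chi^i$. Composing with $z\wedge z$, we get $\chi^l\langle\cP(z),\xi\rangle=\chi^{n+l}\cP\langle z,\xi\rangle$. Finally, $\Theta\langle z,\xi\rangle=\chi^{n-q}\cP\langle z,\xi\rangle$.
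\end{proof}

\subsection{Euler classes}
Fix a power of two $\ell>C+1$ such that $\ell\lambda$ is trivial over $\RP^{C+2}$. Then $\ell\lambda$ has a Thom class $U\in E^\ell(P_\ell)$. Regarded as an element of $E_G^{\ell-\ell\sigma}(pt)$, it is a unit. The Euler class $t=U\chi^\ell\in E^\ell_G(pt)=E^\ell(BG)$ therefore becomes a unit when $\chi$ is inverted.

Let $s\in E^\ell(P)$ be the same Euler class on another copy of $BG=P$, and let
\[w=U\cP(s)\in E^{2\ell}_G(P)=E^{2\ell}(P\x BG).\]
Let $u,v\in H^1(P\x BG)$ be the two generators. The mod $2$ reductions of $s$, $t$ and $w$ are $u^\ell$, $v^\ell$ and $(u^2+uv)^\ell$. Thus $w$ has the same reduction as $s(t-s)$.

\begin{lemma}\label{frobenius}
There is a power of two $R$ such that any two classes in $E^*(P\x BG)$ of the same positive even degree and with the same mod $2$ reduction have equal $R$th powers.
\end{lemma}

\begin{proof}
In positive degrees, the integral cohomology of $P\x BG$ injects into the mod $2$ cohomology. So the difference $\nu$ of the two classes lifts to the $\tau_{\ge1}E$-cohomology. Hence $\nu^{C+1}=0$, and $2^e\nu=0$, where $2^e$ is the order of the identity map of $\tau_{\ge1}E$. Choose $R$ so that $2^e$ divides $\binom Ri$ for $1\le i\le C$.
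\end{proof}

Let $c(x)=x+x^2+2x^3+5x^4+\cdots$ be the power series inverse to $x-x^2$ under composition. By Lagrange inversion, the coefficient of $x^\mu$ in $c(x)^m$ is
\[c_{m,\mu}=\frac m\mu\binom{2\mu-m-1}{\mu-m}.\]

\begin{lemma}\label{vanishing}
Let $B$ be a finite complex with a map to $P$, let $\xi\in\pi_n(B_+)$ and $y\in J^q(B)$, and suppose that $0\le n-q-\mu\ell\le C$. If $m$ is a positive multiple of $R$ and $(\mu-m)\ell>q+C$, where $q\ge0$, then $c_{m,\mu}\langle ys^\mu,\xi\rangle=0$.
\end{lemma}

\begin{proof}
Pick an $h\ge\mu$ such that $h\ell>\dim B$. Then $s^h=0$ on $B$. Let
\[g(x,t)=\sum_{i=1}^hc_{1,i}\,x^it^{2h-2i}.\]
Then $g\big(s(t-s),t\big)\equiv st^{2h-1}$ modulo $s^{h+1}$ as polynomials with integer coefficients. By Lemma \ref{frobenius}, $g(w,t)^m=g\big(s(t-s),t\big)^m$. So in $E^*(B\x BG)$ we have
\[s^mt^{m(2h-1)}=g(w,t)^m=\sum_ib_i\,w^it^{2hm-2i},\]
where the $b_i$ are integers and $b_\mu=c_{m,\mu}$. Let us multiply this by $\cP(y)$ and evaluate on $\xi$.

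The left side vanishes. Indeed, $\langle\cP(y)s^m,\xi\rangle$ lies in $\pi_0(S^{q\rho+m\ell-n}\wedge F)^{hG}$, and the homotopy groups of $S^{q\rho+m\ell-n}\wedge F$ are concentrated in degrees at most
\[2q+m\ell-n+C\le q+C-(\mu-m)\ell<0.\]

Now invert $\chi$. By Lemma \ref{wu}, the $i$th term on the right is a unit multiple of $b_i\,\Theta\langle ys^i,\xi\rangle$. Here $\langle ys^i,\xi\rangle\in\pi_{n-q-i\ell}J$, and this group is zero for $i\ne\mu$, since $\ell>C$. Thus $c_{m,\mu}\,\Theta\langle ys^\mu,\xi\rangle=0$, and the assertion follows from \eqref{segal}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $k=n-j$. The map to $P_k$ factors through $P_{k-1}$, so we may assume that $k$ is odd. Then the $(k+2j+1)$-skeleton of $P_k$ is built of $j+1$ mod $2$ Moore spectra. Hence $\pi_n(K\wedge P_k)$ is annihilated by $4^{j+1}$.

Let $I'$ be the Brown--Comenetz dual of the Moore spectrum $S^0/4^{j+1}$. Thus $[Y,\Sigma^nI']$ is the Pontryagin dual of $\pi_n(Y/4^{j+1})$ for every spectrum $Y$. Let $J=\tau_{\ge0}\Sigma^jI'$. Its homotopy groups are finite and lie in degrees $0,\dots,j$. Every nonzero element of $\pi_n(K\wedge P_k)$ is detected by a map to $\Sigma^nI'$, and this map lifts to $\Sigma^kJ$. Choose $C\ge j$, $\ell$ and $R$ for this $J$ as above. They depend only on $j$.

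Write $k=q+\mu\ell$, where $R$ divides $\mu$ and $0\le q<R\ell$. By the Thom isomorphism, the pullback to $K\x P$ of any class in $J^k(K\wedge P_k)$ has the form $ys^\mu$ with $y\in J^q(K\x P)$. Every element of $\pi_n(K\wedge P)$ comes from $\pi_n(B_+)$ for some finite subcomplex $B\subset K\x P$. So by Lemma \ref{vanishing} the image of $\pi_n(K\wedge P)\to\pi_n(K\wedge P_k)$ is annihilated by $c_{m,\mu}$ for $m=\mu-2^b$, whenever $2R\le2^b<\mu$. We have
\[c_{m,\mu}=\frac{\mu-2^b}{\mu+2^b}\binom{\mu+2^b}{2^b}=\binom{\mu+2^b}{2^b}-2\binom{\mu+2^b-1}{2^b-1}.\]

Let $n$ be so large that $\mu\ge4R$. If $\mu$ has the binary digit $0$ in some position $b$ with $2R\le2^b<\mu$, then $c_{m,\mu}$ is odd by the second formula, and the image is zero.

Otherwise $2^{b+1}-2R\le\mu<2^{b+1}$ for some $b$. Then $k$ is within $2R\ell$ of the power of two $2^{b+1}\ell$, which proves (b). For this $b$ we have $2^b<\mu<2^{b+1}$. So the fraction in the first formula is a $2$-adic unit, and there is exactly one carry when $2^b$ is added to $\mu$. By Kummer's theorem $c_{m,\mu}$ is twice an odd number, which proves (a). \qed

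\section{Proof of Main Lemma: Near powers of 2}\label{near}

Suppose that the Main Lemma fails for some $j$. By Proposition \ref{key}(b) there is an integer $c$ such that it fails for $n=2^a+c$ and infinitely many $a$. Since $\delta(n)\ge j$, either $c<0$ or $c\ge j$.

The map $\pi_n(K\wedge P)\to\pi_n(K\wedge P_k)$ remains nonzero if we decrease $k$. It also remains nonzero if we suspend $K$ and increase $n$ by $1$. So there are fixed integers $c$ and $d$ such that for infinitely many $a$ some $\xi_a\in\pi_{2^a+c}(K_a\wedge P)$ has nonzero image in $\pi_{2^a+c}(K_a\wedge P_{2^a+d})$, and either
\begin{itemize}
\item[(i)] $c=-1$, and $d$ is negative and odd; or
\item[(ii)] $c\ge1$ and $d=0$.
\end{itemize}

\subsection{A universal example}
For large $a$, a trivialization of $2^a\lambda$ over a skeleton of $P$ identifies $\pi_{2^a+c}(Y\wedge P_{2^a+d})$ with $\pi_c(Y\wedge P_d)$, naturally in the space $Y$. Let $I$ be the Brown--Comenetz dual of the sphere, and let
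\[J=\tau_{\ge0}\map(P_d,\Sigma^cI),\qquad K=\Omega^\infty J.\]
Thus $\pi_iJ=\Hom(\pi_{c-i}P_d,\Z/2^\infty)$ for $i\ge0$. Only finitely many of these groups are nonzero. They are finite $2$-groups, except that $\pi_cJ=\Z/2^\infty$ in case (ii).

A nonzero element of $\pi_c(K_a\wedge P_d)$ is detected by a map $K_a\wedge P_d\to\Sigma^cI$. By adjunction, it has nonzero image in $\pi_c(K\wedge P_d)$ under some map of spaces $K_a\to K$. So we may assume that $K_a=K$ for all $a$.

\subsection{Passing to the limit}
For odd $L>-d$ let $A_L=\pi_c(K\wedge P_{-L})$. This group is finite, since $H^*K$ is of finite type and $P_{-L}$ is built of mod $2$ Moore spectra. Let $\Xi_L\subset A_L$ consist of the elements of order $2$ whose image in $\pi_c(K\wedge P_d)$ is nonzero.

If $a$ is large compared to $L$, a trivialization of $2^a\lambda$ over $\RP^{L+c+2}$ identifies
\[\pi_{2^a+c}(K\wedge P_{2^a-L})\to\pi_{2^a+c}(K\wedge P_{2^a+d})\]
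with $A_L\to\pi_c(K\wedge P_d)$. By Proposition \ref{key}(a), applied with $j=L+c$, the image of $\xi_a$ lies in $\Xi_L$. Thus the $\Xi_L$ form an inverse sequence of nonempty finite sets. We obtain an element
\[z\in\lim_LA_L=\pi_c\big(\holim_LK\wedge P_{-L}\big)\]
of order $2$ whose image in $\pi_c(K\wedge P_d)$ is nonzero.

Let $Z$ be the suspension spectrum of the space $K^P$ of maps $P\to K$, and let $\hat Z$ be its $2$-completion. By Theorem \ref{lin}, $\lim A_L\simeq\pi_{c+1}\hat Z$.

\subsection{The contradiction}
In case (i), $\pi_0\hat Z$ is the completion of a free abelian group, so it has no elements of order $2$.

In case (ii) we use the exact sequence
\[0\to\Ext(\Z/2^\infty,\pi_{c+1}Z)\to\pi_{c+1}\hat Z\to\Hom(\Z/2^\infty,\pi_cZ)\to0.\]
Its last term is torsion free, so $z$ lies in the first term. Hence, modulo any given power of $2$, the element $z$ comes from $\pi_{c+1}Z$. Since $A_1$ is finite, the image of $z$ in $A_1$ comes from $\pi_{c+1}Z$.

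But by construction (see the Appendix) the composition $\Sigma^{-1}Z\to K\wedge P_{-1}\to K\wedge P_0$ factors through the smash product of $Z$ with a map $S^{-1}\to P_0$, and every such map is null. So $z$ has zero image in $\pi_c(K\wedge P_0)$. This contradiction completes the proof of the Main Lemma. \qed

\section{Proof of the negative parts}\label{examples}

In this section $a\ge1$, $2^a\le n<2^{a+1}$ and $k=2^a-1$. Thus $n+k=2n-\delta(n)-1$.

\subsection{A double cover}
The following lemma is a by-product of Mahowald's construction of $\eta_a$; compare \cite{Mi}, \cite{HK}.

\begin{lemma}\label{cover}
There exist a closed stably parallelizable $n$-manifold $V$, a class $u\in H^1(V)$ and a closed $k$-dimensional submanifold $Z\subset V$ such that $u^k[Z]\ne0$.
\end{lemma}

\begin{proof}
It suffices to find a closed stably parallelizable $2^a$-manifold with one-dimensional classes $u$, $v$ such that $u^kv\ne0$. Then we take $Z$ dual to $v$ and multiply the ambient manifold by a torus. For $a\le3$ we can use $\RP^k\x S^1$. For $a\ge4$, by the Pontryagin--Thom construction we need an element of $\pi_{2^a}(P\wedge P)$ on which $u^k\otimes v$ is nonzero. We work $2$-locally.

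Let $r=2^{a-3}$, and let $X$ be the $r$th Snaith summand of $\Omega^2S^9$. It has dimension $k$, and $H^k(X)=\Z/2$. Mahowald \cite{Ma} constructed a stable map $X\to S^0$ such that $\Sq^{2^a}$ is nonzero on the bottom class of its cone. By the Kahn--Priddy theorem \cite{KP} this map is a composition $X\xrightarrow{g}P\to S^0$. By naturality of $\Sq^{2^a}$, we have $g^*u^k\ne0$.

By \cite{BP}, $X\simeq\Sigma^{7r}B$, where $B=B(r/2)$ is the Brown--Gitler spectrum. The map $\pi_r(B\wedge Y)\to H_r(Y)$ induced by the bottom class $b\in H^0(B)$ is onto for every space $Y$ \cite{BG}. So there is a $\beta\in\pi_r(B\wedge P)$ with $\langle b\otimes v^r,\beta\rangle=1$.

Now $v^r=\theta v$, where $\theta=\Sq^{r/2}\cdots\Sq^2\Sq^1$. Since $\beta$ is spherical, $\langle\bar\theta b\otimes v,\beta\rangle=1$, where $\bar\theta$ is the conjugate of $\theta$. The class $\Sigma^{7r}\bar\theta b$ is then the nonzero element $g^*u^k$ of $H^k(X)$. So $(g\wedge1)\Sigma^{7r}\beta$ is as required.
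\end{proof}

Let $\pi\colon\tilde V\to V$ be the double cover given by $u$, with involution $\iota$, and let $\tilde Z=\pi^{-1}(Z)$. Since $u^k\ne0$, there is no equivariant map of $\tilde V\cong\Delta_\pi$ to $S^{k-1}$. If $j>\delta(n)$, then $n-j\le k$. Thus each of (2) and (4) in Theorem \ref{th2} implies (1).

\subsection{Moving the example into $\R^n$}
To treat spheres we need a map whose domain lies in $\R^n$. We immerse a neighborhood of $\tilde Z$ in $\R^n$ and show that its self-intersections do no harm.

\begin{lemma}\label{flat}
There exist smooth maps $\varphi\colon\tilde Z\to\R^n$ and $f\colon\R^n\to\R^n$ such that for each $z\in\tilde Z$ we have $\varphi(z)\ne\varphi(\iota z)$ and $f\varphi(z)=f\varphi(\iota z)$, and $f$ is a local diffeomorphism at $\varphi(z)$.
\end{lemma}

\begin{proof}
A tubular neighborhood of $Z$ is parallelizable \cite[Lemma 3.4]{KM} and has no closed components, so it admits an immersion $\psi$ in $\R^n$. Let $\varphi$ be a generic immersion of a neighborhood of $\tilde Z$ that is sufficiently $C^1$-close to $\psi\pi$. Let $S=\varphi(\tilde Z)$.

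\smallskip\noindent\emph{Step 1: a forest.}
Consider the graph with vertex set $S$ that has an edge between $\varphi(z)$ and $\varphi(\iota z)$ for each point $\{z,\iota z\}$ of $Z$. By multijet transversality, its embedded cycles with $r$ edges form a manifold of dimension $rk-rn$, and its embedded paths with $r$ edges form a manifold of dimension $rk-(r-1)n$. Since $k<n$, the graph is a forest whose embedded paths have at most $n$ edges. In particular, $\varphi(z)\ne\varphi(\iota z)$. We write $x\sim y$ if $x$ and $y$ lie in the same tree.

Each oriented edge $z\in\tilde Z$ determines the germ of a diffeomorphism $\varphi\iota\varphi^{-1}$, sending $\varphi(z)$ to $\varphi(\iota z)$. Its differential is close to the identity matrix $I$. Composing along paths, we get germs $\gamma_{xy}\colon(\R^n,x)\to(\R^n,y)$ for all $x\sim y$. They satisfy $\gamma_{yy'}\gamma_{xy}=\gamma_{xy'}$ and $\|d\gamma_{xy}-I\|<1$.

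The paths with at most $n$ edges, with backtracking allowed, form a compact space. It maps onto $\Lambda=\{(x,y)\mid x\sim y\}$, and this map is a quotient map. The germ depends continuously on the path, in the sheaf topology, and depends only on its endpoints. Hence $\Lambda$ is compact and $\gamma_{xy}$ is continuous on $\Lambda$. In particular the diagonal is open in $\Lambda$, so that distinct equivalent points are never close to each other.

Consequently $S$ is a union of smoothly embedded $k$-simplices $S_1,\dots,S_p$, each of which contains at most one vertex of each tree. Let $C_i$ be the compact set of points equivalent to points of $S_1\cup\dots\cup S_i$.

\smallskip\noindent\emph{Step 2: invariant families.}
A continuous family of germs $f_x\colon(\R^n,x)\to\R^n$ will be called \emph{invariant} if $f_y\gamma_{xy}=f_x$ whenever $x\sim y$. Similarly, a continuous family of invertible matrices $A_x$ is invariant if $A_y\,d\gamma_{xy}=A_x$. An invariant family on $C_{i-1}$, together with any continuous extension of it from $C_{i-1}\cap S_i$ over $S_i$, determines an invariant family on $C_i$. (Continuity follows from the same quotient argument.) This applies also to homotopies of families.

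We first construct, by induction on $i$, an invariant family of matrices on $S$ with $\|A_x-I\|<1$. Over $S_i$ we need $\|A_x\,d\gamma_{yx}-I\|<1$ for all $y\sim x$. This condition is open in $(x,A_x)$, convex in $A_x$, and satisfied by $A_x=I$. So any solution over a closed subset of $S_i$ extends over $S_i$.

\smallskip\noindent\emph{Step 3: integration.}
Suppose that we have an invariant family $A$ on $S$ and an invariant family of germs of local diffeomorphisms $f_x$ on $C_{i-1}$, with $df=A$ on $C_{i-1}$. The germs along $C_{i-1}\cap S_i$ come from one immersion of a neighborhood of this set. Since $\dim S_i<n$, the relative Smale--Hirsch theorem (see \cite[Chapters 7 and 8]{EM}) yields an immersion of a neighborhood of $S_i$ with these germs, whose differential on $S_i$ is homotopic to $A$ keeping $C_{i-1}\cap S_i$ fixed.

This defines the $f_x$, and an invariant homotopy from $A$ to $df$, on $C_i$. We extend the homotopy to an invariant homotopy of $A$ on $S$ by applying the homotopy extension theorem to $S_{i+1},\dots,S_p$ in turn. This completes the induction step.

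In the end we get an invariant family of germs on $S$. It comes from a local diffeomorphism defined near $S$, which agrees near $S$ with a smooth map $f\colon\R^n\to\R^n$. By invariance, $f\varphi(z)=f\varphi(\iota z)$.
\end{proof}

Let $D\subset\R^n$ be a closed ball containing $\varphi(\tilde Z)$ in its interior. Let $Q$ be a closed ball centered at $0$ and containing $f(D)$ in its interior.

\begin{lemma}\label{nonapprox}
If $e\colon Q\to\R^{n+k}$ is any topological embedding, then $ef\colon D\to\R^{n+k}$ is not uniformly approximable by embeddings.
\end{lemma}

\begin{proof}
Let $p=f\varphi$, and let $B\subset\R^n$ be a small closed ball centered at $0$. For $z\in\tilde Z$ and $h\in B$, let $x(z,h)$ be the point near $\varphi(z)$ that $f$ sends to $p(z)+h$. Then $x(z,h)\ne x(\iota z,-h)$. The quotient $Y$ of $\tilde Z\x B$ by the involution $(z,h)\mapsto(\iota z,-h)$ is the disk bundle of $n\lambda$ over $Z$, where $w_1(\lambda)=u$.

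An embedding $e'\colon D\to\R^{n+k}$ yields a nowhere zero section $e'\big(x(z,h)\big)-e'\big(x(\iota z,-h)\big)$ of $(n+k)\lambda$ over $Y$. If $e'$ is close enough to $ef$, then over $\partial Y$ this section is homotopic, through nowhere zero sections, to
\[e\big(p(z)+h\big)-e\big(p(z)-h\big).\]
Shrinking $p(z)$ to $0$, we deform it further to $e(h)-e(-h)$. Since $k\ge1$, any two odd maps $S^{n-1}\to S^{n+k-1}$ are equivariantly homotopic. So our section is homotopic over $\partial Y$ to $(h,0)$.

Thus $(h,0)$ extends from $\partial Y$ to a nowhere zero section over $Y$. But its mod $2$ relative Euler class is the product of the Thom class of $n\lambda$ and $u^k$, which is nonzero.
\end{proof}

Regarding $D$ and $Q$ as balls in $S^n$ and extending $f|_D$ to a map $S^n\to S^n$, we get that (3) implies (1). This completes the proof of Theorem \ref{th2}.

\subsection{Proof of Theorem \ref{th1}(a)}
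Let $X\subset\R^n\x\R^n\x\R$ be the union of $Q\x\{0\}\x\{0\}$ and the balls
\[D_i=\big\{\big(f(x),\,x/i,\,1/i\big)\mid x\in D\big\},\qquad i\ge1.\]
An embedding of $X$ in $\R^{n+k}$ would restrict to an embedding $e$ of $Q$ and to embeddings of the $D_i\cong D$ that converge uniformly to $ef$. By Lemma \ref{nonapprox} there is no such embedding.

On the other hand, $X$ is the inverse limit of the spaces $X_i=Q\sqcup D_1\sqcup\dots\sqcup D_i$, where the bonding map $X_{i+1}\to X_i$ is the identity on $X_i$ and is $f$ on $D_{i+1}$. Embed each $X_i$ in $S^n$ as a union of disjoint round balls. The bonding maps extend to surjections $S^n\to S^n$, and the resulting inverse limit of $n$-spheres contains $X$. \qed

\appendix
\section{Lin's theorem for spaces with finitely many homotopy groups}

Let $K=\Omega^\infty J$, where $J$ is a connective spectrum with finitely many nonzero homotopy groups. We assume that $\pi_0J$ is a finite $2$-group, and that each of the other groups is a finite sum of cyclic $2$-groups and copies of $\Z/2^\infty$. Then $H^*K$ and $H^*(K^P)$ are of finite type.

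The canonical map $S^{-1}\to\holim P_{-L}$ has degree one on the $(-1)$-cell (see \cite{Li}). Together with the Thom diagonal and the evaluation map it yields compatible maps
\[K^P\wedge S^{-1}\to K^P\wedge P_{-L}\to K^P\wedge P_+\wedge P_{-L}\to K\wedge P_{-L}.\]

\begin{theorem}\label{lin}
The resulting map $\Sigma^{-1}\Sigma^\infty K^P\to\holim_LK\wedge P_{-L}$ is a $2$-adic equivalence.
\end{theorem}

This is a form of the Segal conjecture in the spirit of Lannes and Zarati \cite{LZ}. We claim no originality for it, but include a proof for lack of an exact reference.

\subsection{The algebraic statement}
Let $\cA$ be the Steenrod algebra, $H=\F_2[u]$ and $\hat H=\F_2[u^{\pm1}]$. Lannes' functor $T$ \cite{La} is left adjoint to $H\otimes-$ on unstable $\cA$-modules. It is exact, and it commutes with direct limits and tensor products.

The unit $M\to H\otimes TM$ extends to an $\hat H$-linear map $\alpha\colon\hat H\otimes M\to\hat H\otimes TM$. Let $\res\colon\hat H\otimes M\to\Sigma^{-1}M$ be the $\cA$-linear map that takes the coefficient of $u^{-1}$. We call a map a \emph{Tor-equivalence} if it induces an isomorphism on $\Tor^{\cA}(\F_2,-)$.

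\begin{lemma}\label{tor}
The composition $\res\circ\,\alpha\colon\hat H\otimes M\to\Sigma^{-1}TM$ is a Tor-equivalence for every unstable module $M$.
\end{lemma}

\begin{proof}
Let $\cR M\subset\hat H\otimes M$ be the $\hat H$-span of the classes $\St(x)=\sum_iu^{|x|-i}\otimes\Sq^ix$. This is the Singer construction. The functor $\cR$ is exact, and $\cR(M\otimes M')=\cR M\otimes_{\hat H}\cR M'$. By \cite[Theorem 1.3]{AGM}, $\res\colon\cR M\to\Sigma^{-1}M$ is a Tor-equivalence.

Both functors in the lemma are exact and commute with sums. So, by taking free resolutions, it suffices to consider the free unstable modules $F(n)=\Gamma^nF$. Here $F=F(1)$ has the basis $x^{2^i}$, $i\ge0$, and $\Gamma^n$ denotes the symmetric invariants of the $n$th tensor power.

We have $TF=F\oplus\F_2\epsilon$ and $\alpha(x^{2^i})=x^{2^i}+u^{2^i}\epsilon$. The $\hat H$-module $\hat H\otimes F$ is freely generated by $x$ and the classes $\St(x^{2^i})=x^{2^{i+1}}+u^{2^i}x^{2^i}$. The map $\alpha$ fixes the latter classes and sends $x$ to $x+u\epsilon$. Thus $\alpha$ maps the extension
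\[0\to\cR F\to\hat H\otimes F\to(\hat H\otimes F)/\cR F\to0\]
to the extension
\[0\to\hat H\otimes F\to\hat H\otimes TF\to\hat H\epsilon\to0,\]
by the inclusion on the left and by an isomorphism on the right.

Now apply $\Gamma^n$ over $\hat H$, and note that $TF(n)=\Gamma^n(TF)$. The two extensions induce finite filtrations of $\hat H\otimes F(n)$ and of $TF(n)$. On their quotients, $\alpha$ induces the inclusions $\cR F(i)\subset\hat H\otimes F(i)$, $0\le i\le n$. So on each quotient $\res\circ\,\alpha$ induces the Tor-equivalence $\cR F(i)\to\Sigma^{-1}F(i)$, and the assertion follows from the five lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}
If all homotopy groups of $J$ are finite, then by Lannes' theorem \cite[\S3.4]{La} the evaluation map induces an isomorphism $T\tilde H^*K\simeq\tilde H^*(K^P)$.

In general, the cohomology of $K$ is the direct limit of the cohomology of the spaces $\Omega^\infty(J/2^e)$, whose homotopy groups are finite. For Eilenberg--Mac\,Lane spaces this follows from Serre's computation, and then in general from the Serre spectral sequence. The same applies to $K^P=\Omega^\infty\map(P_+,J)$. Since $T$ commutes with direct limits, we again have $T\tilde H^*K\simeq\tilde H^*(K^P)$.

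The direct limit of the groups $H^*(K\wedge P_{-L})$ is $\hat H\otimes\tilde H^*K$, and the map of the theorem induces $\res\circ\,\alpha$ on it. By Lemma \ref{tor} it induces an isomorphism on $\Ext_{\cA}(-,\F_2)$. These Ext groups are the $E_2$-terms of the Adams spectral sequence of $\Sigma^{-1}\Sigma^\infty K^P$ and of the inverse limit of the Adams spectral sequences of the $K\wedge P_{-L}$. Both converge strongly to the homotopy groups of the $2$-completions \cite[Proposition 2.2]{LR}. \qed

\begin{thebibliography}{AGM}

\bibitem[AGM]{AGM} J. F. Adams, J. H. Gunawardena, H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985), 435--460.

\bibitem[A1]{A1} P. M. Akhmetiev, \emph{On isotopic and discrete realizations of maps of an $n$-dimensional sphere in Euclidean space}, Sb. Math. 187 (1996), 951--980.

\bibitem[A2]{A2} P. M. Akhmetiev, \emph{Embedding of compacta, stable homotopy groups of spheres, and singularity theory}, Russian Math. Surveys 55 (2000), 405--462.

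\bibitem[A3]{A3} P. M. Akhmetiev, \emph{A geometrical approach toward stable homotopy groups of spheres. A Desuspension Theorem (revisited)}, arXiv:2304.03485.

\bibitem[BG]{BG} E. H. Brown, S. Gitler, \emph{A spectrum whose cohomology is a certain cyclic module over the Steenrod algebra}, Topology 12 (1973), 283--295.

\bibitem[BP]{BP} E. H. Brown, F. P. Peterson, \emph{On the stable decomposition of $\Omega^2S^{r+2}$}, Trans. Amer. Math. Soc. 243 (1978), 287--298.

\bibitem[Cr]{Cr} M. C. Crabb, \emph{$\Z/2$-Homotopy Theory}, London Math. Soc. Lecture Note Ser. 44, Cambridge Univ. Press, 1980.

\bibitem[Da]{Da} R. J. Daverman, \emph{Problems about finite-dimensional manifolds}, Open Problems in Topology, North-Holland, 1990, 431--455.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-Principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[FP]{FP} L. Funar, P. G. Pagotto, \emph{Braided surfaces and their characteristic maps}, New York J. Math. 29 (2023), 580--612.

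\bibitem[HK]{HK} D. J. Hunter, N. J. Kuhn, \emph{Mahowaldean families of elements in stable homotopy groups revisited}, Math. Proc. Cambridge Philos. Soc. 127 (1999), 237--251.

\bibitem[KP]{KP} D. S. Kahn, S. B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972), 981--987.

\bibitem[KM]{KM} M. A. Kervaire, J. W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[La]{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem[LZ]{LZ} J. Lannes, S. Zarati, \emph{Sur les foncteurs d\'eriv\'es de la d\'estabilisation}, Math. Z. 194 (1987), 25--59.

\bibitem[Li]{Li} W. H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980), 449--458.

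\bibitem[LR]{LR} S. Lun{\o}e-Nielsen, J. Rognes, \emph{The topological Singer construction}, Doc. Math. 17 (2012), 861--909; arXiv:1010.5633.

\bibitem[Ma]{Ma} M. Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology 16 (1977), 249--256.

\bibitem[Mc]{Mc} M. C. McCord, \emph{Embedding $\mathcal P$-like compacta in manifolds}, Canad. J. Math. 19 (1967), 321--332.

\bibitem[M1]{M1} S. A. Melikhov, \emph{Sphere eversions and realization of mappings}, Proc. Steklov Inst. Math. 247 (2004), 143--163; arXiv:math/0305158.

\bibitem[M2]{M2} S. A. Melikhov, \emph{Lifting generic maps to embeddings. The double point obstruction}, arXiv preprint (2017), revised version.

\bibitem[MS]{MS} S. A. Melikhov, E. V. Shchepin, \emph{The telescope approach to embeddability of compacta}, arXiv:math/0612085.

\bibitem[Mi]{Mi} N. Minami, \emph{The Kervaire invariant one element and the double transfer}, Topology 34 (1995), 481--488.

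\bibitem[NS]{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[Ra]{Ra} D. C. Ravenel, \emph{Akhmet'ev's Compression Theorem}, note on the author's webpage, 2009.

\end{thebibliography}
\end{document}
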